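\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LR}[1]{\langle #1 \rangle}

\begin{document}

\title[Periodic Zakharov-Kuznetsov equation]{Lattice points near two conics and well-posedness of the periodic Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short and self-contained proof is given of the theorem of Kinoshita and Schippa that the Zakharov-Kuznetsov equation is locally well-posed in $H^s(\T^2)$ for $s>1$. The energy method is combined with one integration by parts in time and an elementary count of lattice points near two conics. The same argument gives unconditional uniqueness and global existence.
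\end{abstract}

\maketitle

\section{Introduction}

This article gives an elementary proof of low regularity well-posedness for the Zakharov-Kuznetsov equation on the two-dimensional torus,
\begin{equation}
\label{eq:ZK}
\left\{\begin{array}{l}
\partial_t u + \partial_{x_1} \Delta u = u \partial_{x_1} u, \quad (t,x_1,x_2) \in \R \times \T^2, \\
u(0) = u_0 \in H^s_{\mathcal R}(\T^2).
\end{array}\right.
\end{equation}
Here $\T=\R/(2\pi\Z)$, and the subscript $\mathcal R$ indicates real-valued functions. The equation goes back to \cite{ZK}, where it models ion-acoustic waves in a magnetized plasma. Smooth solutions conserve
\begin{equation}
\label{eq:Conserved}
\int_{\T^2} u^2 \qquad \text{and} \qquad \int_{\T^2} \Big( \frac{|\nabla u|^2}{2} + \frac{u^3}{6} \Big).
\end{equation}

On $\R^2$ the Cauchy problem can be solved by iteration. Gr\"unrock-Herr \cite{GH} and Molinet-Pilod \cite{MP} did so for $s>1/2$, and Kinoshita \cite{K} for $s>-1/4$. On $\T^2$ the classical energy method (cf. \cite{BS}) requires $s>2$. Linares-Panthee-Robert-Tzvetkov \cite{LPRT} reached $s>5/3$ and showed that the flow is not uniformly continuous on bounded sets. Schippa \cite{S} reached $s>3/2$, and Kinoshita-Schippa \cite{KS} reached $s>1$. We give a new proof of their result, in the following form.

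\begin{theorem}
\label{thm:Local}
Let $s>1$ and $R>0$. There is $T=T(s,R)>0$ such that, for every $u_0 \in H^s_{\mathcal R}$ with $\|u_0\|_{H^s} \leq R$, \eqref{eq:ZK} has exactly one solution in $C([0,T],H^s_{\mathcal R})$. The map $u_0 \mapsto u$ is continuous from this ball to $C([0,T],H^s_{\mathcal R})$. If $u_0 \in H^\infty_{\mathcal R}$, then $u \in C([0,T],H^\infty_{\mathcal R})$.
\end{theorem}

In particular, the data-to-solution map for smooth data extends continuously to $H^s_{\mathcal R}$, which is the assertion of \cite[Theorem~1.1]{KS}. One more paragraph of proof gives the next statement. To our knowledge it is new, as is uniqueness in the whole space $C([0,T],H^s_{\mathcal R})$.

\begin{theorem}
\label{thm:Global}
Theorem \ref{thm:Local} holds for every $T>0$. Moreover, $\|u(t)\|_{H^s} \leq e^{C(1+t^2)}$ with $C=C(s,R)$.
\end{theorem}

\begin{remark}
Like the result of \cite{KS}, both theorems extend to tori with a rational ratio of periods. Such a torus is covered by a square one, which the scaling $u \mapsto \lambda^2 u(\lambda^3 t, \lambda \, \cdot)$ takes to $\T^2$. The smaller periods persist by uniqueness.
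\end{remark}

The proof in \cite{KS} uses the short-time Fourier restriction spaces of \cite{IKT}, the nonlinear estimate of \cite{S}, a nonlinear Loomis-Whitney inequality on $\R \times$lattices, and several Whitney-type decompositions, partly taken from \cite{K}. We use none of these. Our argument rests on the single inequality
\begin{equation}
\label{eq:Intro}
\sum_{|\Omega| \leq \Lambda N} f_1(k_1) f_2(k_2) f_3(k_3) \lesssim \Lambda^{3/4} \prod_{j=1}^3 \|f_j\|_{\ell^2(\Z^2)}, \qquad \Lambda \geq 1.
\end{equation}
The sum runs over the triples with $k_1+k_2+k_3=0$ whose first components do not all vanish, $\Omega$ is the resonance function, and $N=\max_j |k_j|$. Compared with the trilinear estimate in \cite[Section~5]{KS}, \eqref{eq:Intro} has a larger power of $\Lambda$. This does no harm, since any power below $1$ suffices. In return it involves no modulation variables and no $\ep$-loss of derivatives.

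The Cauchy-Schwarz inequality reduces \eqref{eq:Intro} to counting lattice points close to two conics. The new point is that, after a normalization, only two configurations occur apart from a sparse set of triples. Either the slopes of the conics are separated, or the conics bend in opposite directions. In the second case a tangency is harmless, so there is no need to locate the tangencies or to decompose around them.

Several ingredients are borrowed. The symmetrizing coordinates come from \cite{BKS,GH}. Lemma \ref{lem:Rectangle}, and the idea of using Diophantine properties of $\sqrt3$ in this problem, are from \cite[Section~5]{KS}. The bound by $D_2$ in Lemma \ref{lem:CS} is the almost orthogonality argument of \cite[Section~4]{KS}; see also \cite{KoSt}. Integration by parts in time is the normal form method, as in \cite{BIT,KO}. Energy estimates that exploit the resonance function without short-time spaces were developed in \cite{MV}. Weighted norms were used to prove continuous dependence in \cite{KT}, and the passage to global solutions follows Brezis-Gallouet \cite{BG}. All of these steps are proved below.

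Section \ref{section:Notation} fixes notation, and Section \ref{section:LW} contains the proof of \eqref{eq:Intro}. Energy estimates for solutions and their differences are derived in Section \ref{section:Energy}. The theorems are proved in Section \ref{section:Proof}.

\section{Notation}
\label{section:Notation}

Frequencies are written $k=(\xi,\eta) \in \Z^2$, and $\LR{k}=(1+|k|^2)^{1/2}$. The measure on $\T^2$ is normalized, so that $\|u\|_{L^2}=\|\hat u\|_{\ell^2}$ and $\widehat{uv}=\hat u * \hat v$. Let $P_n$ be the projection onto the frequencies $|k| \leq n$. We abbreviate $L^\infty([0,T],X)$ to $L^\infty_T X$. Set $\|u\|_A=\|\hat u\|_{\ell^1}$. Then $\|u\|_A \lesssim_s \|u\|_{H^s}$ for $s>1$.

With $\varphi(k)=\xi(\xi^2+\eta^2)$, the equation $\partial_t u + \partial_{x_1}\Delta u = \partial_{x_1} F$ reads
\begin{equation}
\label{eq:Fourier}
\partial_t \hat u(k) = i \varphi(k) \hat u(k) + i \xi \hat F(k), \qquad k \in \Z^2.
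\end{equation}
Thus \eqref{eq:ZK} corresponds to $F=u^2/2$. We put
\[
\mathcal T = \{ (k_1,k_2,k_3) \in (\Z^2)^3 \; | \; k_1+k_2+k_3=0, \ (\xi_1,\xi_2,\xi_3) \neq 0 \},
\]
and on $\mathcal T$ we write $\Omega=\varphi(k_1)+\varphi(k_2)+\varphi(k_3)$ and $N=\max_j|k_j| \geq 1$.

A \emph{weight of order} $\sigma \geq 1$ is a function $w(k)=W(\LR{k})$ on $\R^2$, where $W$ is positive, $C^1$, and satisfies $0 \leq rW'(r) \leq \sigma W(r)$. Let $\|u\|_{H_w}=\|w \hat u\|_{\ell^2}$. Since $W$ is nondecreasing and $W(2r) \leq 2^\sigma W(r)$, we have $w(k+k') \leq 2^\sigma(w(k)+w(k'))$. Young's inequality then gives
\begin{equation}
\label{eq:Product}
\|u^2\|_{H_w} \lesssim_\sigma \|u\|_A \|u\|_{H_w}.
\end{equation}

\section{A Loomis-Whitney-type inequality for nearly resonant triples}
\label{section:LW}

In this section we prove the following proposition.

\begin{proposition}
\label{prop:LW}
Let $\Lambda \geq 1$, and let $f_1,f_2,f_3 \in \ell^2(\Z^2)$ be nonnegative. Then
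\[
\sum_{\substack{(k_1,k_2,k_3) \in \mathcal T \\ |\Omega| \leq \Lambda N}} f_1(k_1) f_2(k_2) f_3(k_3) \lesssim \Lambda^{3/4} \prod_{j=1}^3 \|f_j\|_{\ell^2}.
\]
\end{proposition}

\subsection{Reduction to counting}

The map $(\xi,\eta) \mapsto (x,y)=(\eta+\sqrt3\xi,\eta-\sqrt3\xi)$ takes $\Z^2$ onto a lattice $\Gamma$. Every nonzero $(x,y) \in \Gamma$ satisfies
\begin{equation}
\label{eq:Arithmetic}
x-y \in 2\sqrt3\,\Z, \qquad x+y \in 2\Z, \qquad |xy|=|\eta^2-3\xi^2| \geq 1.
\end{equation}

\begin{lemma}
\label{lem:Rectangle}
A rectangle with sides parallel to the axes and area $V$ contains at most $1+V$ points of $\Gamma$.
\end{lemma}

\begin{proof}
If the rectangle has height $H$, then by \eqref{eq:Arithmetic} the first coordinates of two distinct lattice points in it differ by at least $1/H$.
\end{proof}

Denote the images of $k_1$, $k_2$ and $-k_3$ by
\[
p=(a,b), \qquad q=(c,d), \qquad z=(x,y)=p+q.
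\]
The identity $(\eta+\sqrt3\xi)^3-(\eta-\sqrt3\xi)^3=6\sqrt3\,\varphi(k)$ gives $acx-bdy=-2\sqrt3\,\Omega$.

The range of summation in Proposition \ref{prop:LW} is invariant under permutations of the triple, under $k \mapsto -k$, and under $\xi \mapsto -\xi$. The last map exchanges the two coordinates of $\Gamma$. Hence we may assume that $x$ is the largest of the moduli of the six coordinates, and that $a \leq c$. Then $a=x-c \geq 0$ and $N \leq x$. After replacing $2\sqrt3\Lambda$ by $\Lambda$, we are left with the pairs $(p,q) \in \Gamma^2$ such that
\begin{equation}
\label{eq:Admissible}
0 \leq a \leq c, \qquad |b|,|d|,|y| \leq x, \qquad |acx-bdy| \leq \Lambda x, \qquad (a,c) \neq (b,d).
\end{equation}
We call these pairs \emph{admissible}. They satisfy $a \leq x/2 \leq c \leq x$, and $x \geq 1$ by \eqref{eq:Arithmetic}.

For $\mathcal S \subseteq \Gamma^2$ and nonnegative $f,g,h \in \ell^2(\Gamma)$ set
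\[
I(\mathcal S)=\sum_{(p,q) \in \mathcal S} f(p)g(q)h(p+q).
\]
We have to show $I(\mathcal S) \lesssim \Lambda^{3/4}\|f\|\|g\|\|h\|$ for the set of admissible pairs, where the norms are those of $\ell^2(\Gamma)$.

\begin{lemma}
\label{lem:CS}
Let $Z(p,q)=\{ z \in \Gamma \, | \, (p,z-p) \in \mathcal S, \ (z-q,q) \in \mathcal S \}$, and
\[
D_1=\sup_z \#\{p \, | \, (p,z-p) \in \mathcal S\}, \qquad D_2=\sup_{p,q} \# Z(p,q).
\]
Then $I(\mathcal S) \leq \min(D_1,D_2)^{1/2}\|f\|\|g\|\|h\|$.
\end{lemma}

\begin{proof}
We have $I(\mathcal S) \leq \|J\|\|h\|$, where $J(z)=\sum_{p:(p,z-p) \in \mathcal S} f(p)g(z-p)$. By the Cauchy-Schwarz inequality, $J(z)^2$ is bounded by each of
\[
D_1 \sum_p f(p)^2 g(z-p)^2 \qquad \text{and} \qquad \sum_{p:(p,z-p) \in \mathcal S} f(p)^2 \sum_{q:(z-q,q) \in \mathcal S} g(q)^2.
\]
Now sum over $z$.
\end{proof}

For arbitrary $p=(a,b)$ and $z=(x,y)$ define
\[
\Phi_p(z)=ax(x-a)-by(y-b).
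\]
If $z=p+q$, then $\Phi_p(z)=\Phi_q(z)=acx-bdy$. A point $z \in Z(p,q)$ need not equal $p+q$. But if $\mathcal S$ consists of admissible pairs, then \eqref{eq:Admissible} for $(p,z-p)$ and $(z-q,q)$ shows that
\begin{equation}
\label{eq:TwoConics}
0 \leq a \leq c \leq x \leq 2c, \quad c \geq \tfrac12, \quad |b|,|y| \leq 2c, \quad |\Phi_p(z)|,|\Phi_q(z)| \leq 2\Lambda c.
\end{equation}
So $Z(p,q)$ lies near the two conics $\Phi_p=0$ and $\Phi_q=0$.

\subsection{Exceptional pairs}

An admissible pair is \emph{exceptional} if one of the following holds:
\begin{itemize}
\item[(E1)] $a \leq 8\Lambda/x$, or $0<|a-b| \leq 8\Lambda/x$;
\item[(E2)] $a=b$;
\item[(E3)] $0<b<a$, or $d>c$.
\end{itemize}

\begin{lemma}
\label{lem:Exceptional}
For the set of exceptional pairs, $D_1 \lesssim \Lambda^{3/2}$.
\end{lemma}

\begin{proof}
Fix $z=p+q$.

(E1). The rectangle $[0,8\Lambda/x] \times [-x,x]$ contains $O(\Lambda)$ points $p$. In the second case, \eqref{eq:Arithmetic} leaves $O(\Lambda/x)$ values for $a-b$ and $O(x)$ values for $a+b$.

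(E2). Here $a$ is an integer, $x-y=c-d \neq 0$, and
\[
|\Phi_p(z)|=a\,|x-y|\,|x+y-a| \leq \Lambda x.
\]
Unless $a=x+y$, both $x-y$ and $x+y-a$ have modulus at least $1$. Their sum is at least $x$, so $a \leq 2\Lambda$. This leaves $O(\Lambda)$ points $p$.

(E3). Let $0<b<a$. From $|y|,|y-b| \leq x$ we get $b-x \leq y \leq x$, and hence $y(y-b) \leq x(x-b)$. Therefore
\[
\Lambda \geq \Phi_p(z)/x \geq a(x-a)-b(x-b)=(a-b)(x-a-b).
\]
Since $x-a-b \geq a-b \geq 2\sqrt3$, there are $O(\Lambda^{1/2})$ values for $a-b$ and $O(\Lambda)$ values for $a+b$. If $d>c$, the same computation for $\Phi_q$ gives $\Lambda \geq (d-c)(c+d-x)$. As $c+d-x \geq d-c \geq 2\sqrt3$, there are $O(\Lambda^{3/2})$ points $q$.
\end{proof}

Every other admissible pair satisfies
\begin{equation}
\label{eq:Regular}
a>8\Lambda/x, \qquad d \leq c, \qquad bdy \geq acx-\Lambda x \geq \tfrac38 ax^2>0.
\end{equation}
In particular $b \neq 0$. According to the type of the conic $\Phi_p=0$, we call such a pair \emph{hyperbolic} if $b>0$ and \emph{elliptic} if $b<0$.

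\subsection{Hyperbolic pairs}

In this case the slopes of the two conics are separated.

\begin{lemma}
\label{lem:Slopes}
If $(p,q)$ is hyperbolic and $z=p+q$, then
\begin{align}
\label{eq:SlopeQ}
|d(2y-d)| &\leq c(2x-c), \\
\label{eq:SlopeP}
|b(2y-b)| &\geq (a+\tfrac14)(2x-a).
\end{align}
\end{lemma}

\begin{proof}
Since the pair is not exceptional, $b-a>8\Lambda/x$. By \eqref{eq:Arithmetic}, also $b-a \geq 3$.

Inequality \eqref{eq:SlopeQ} says that $|y^2-b^2| \leq x^2-a^2$. The bound $y^2-b^2 \leq x^2-a^2$ is clear. If $y>0$, then $d>0$ by \eqref{eq:Regular}, so $y>b$ and we are done. If $y<0$, then $b+|y|=|d| \leq x$, and \eqref{eq:Regular} gives $|y| \geq 3a/8$. Hence $b^2-y^2 \leq x^2-2x|y| \leq x^2-a^2$.

For \eqref{eq:SlopeP} we complete squares and use $2x-a \geq 3x/2$:
\[
a(2x-a)^2-b(2y-b)^2=4\Phi_p(z)+a^3-b^3 \leq 4\Lambda x \leq \frac{2\Lambda}{x}(2x-a)^2.
\]
Now $2\Lambda/x \leq \frac14\min(a,b-a)$ and $b \leq 2\max(a,b-a)$. It follows that
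\[
\frac{b^2(2y-b)^2}{(2x-a)^2} \geq b\Big(a-\frac{2\Lambda}{x}\Big) \geq ab-\frac{a(b-a)}{2}=a^2+\frac a2+\frac{a(b-a-1)}{2}.
\]
Finally, $a(b-a-1) \geq 1/4$. This follows from $b-a \geq 3$ if $a \geq 1/2$, and from $ab \geq 1$ if $a \leq 1/2$. So the right-hand side is at least $(a+\frac14)^2$.
\end{proof}

\begin{lemma}
\label{lem:Hyperbolic}
For the set of hyperbolic pairs, $D_2 \lesssim \Lambda$.
\end{lemma}

\begin{proof}
Fix $p$ and $q$. Inequality \eqref{eq:SlopeQ} involves only $q$ and $z$, and \eqref{eq:SlopeP} involves only $p$ and $z$. Hence both hold for every $z \in Z(p,q)$. Split $Z(p,q)$ into two parts according to the sign of $2y-b$, and let $z=(x,y)$ and $z'=(x',y')$ lie in the same part. Averaging over the two points gives
\[
|d(y+y'-d)| \leq c(x+x'-c), \qquad |b(y+y'-b)| \geq (a+\tfrac14)(x+x'-a).
\]
On the other hand, by \eqref{eq:TwoConics} the differences
\begin{align*}
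\Phi_q(z')-\Phi_q(z)&=c(x+x'-c)(x'-x)-d(y+y'-d)(y'-y), \\
\Phi_p(z')-\Phi_p(z)&=a(x+x'-a)(x'-x)-b(y+y'-b)(y'-y)
\end{align*}
have modulus at most $4\Lambda c$, and $x+x'-a \geq x+x'-c \geq c$. Consequently,
\begin{equation}
\label{eq:Separation}
|x'-x| \leq |y'-y|+4\Lambda/c, \qquad (a+\tfrac14)|y'-y| \leq a|x'-x|+4\Lambda.
\end{equation}
Inserting the first inequality into the second and using $a \leq c$, we obtain $|y'-y| \leq 32\Lambda$. Since also $|y| \leq 2c$, the values of $y$ in each part are covered by $O(\min(\Lambda,c))$ unit intervals. By the first inequality in \eqref{eq:Separation} and Lemma \ref{lem:Rectangle}, each interval accounts for $O(1+\Lambda/c)$ points. The total is $O(\Lambda)$.
\end{proof}

\subsection{Elliptic pairs}

In this case the conics may touch, but they bend in opposite directions. For an elliptic pair we have $dy<0$ by \eqref{eq:Regular}, and $y=b+d<d$. Thus
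\begin{equation}
\label{eq:EllipticSigns}
y<0<d \leq c, \qquad |b|=d+|y|.
\end{equation}
For $B \in 2^{\Z}$ let $\mathcal E_B$ be the set of elliptic pairs with $B \leq |b|<2B$.

\begin{lemma}
\label{lem:Elliptic}
For the set $\mathcal E_B$, $D_2 \lesssim \Lambda$ uniformly in $B$.
\end{lemma}

\begin{proof}
Fix $p,q$ with $Z(p,q) \neq \emptyset$. Apply \eqref{eq:EllipticSigns} to $(p,z-p)$ and $(z-q,q)$, and recall \eqref{eq:TwoConics}. We get $b \leq -B$, $B \leq 2c$ and $0<d \leq \min(c,2B)$, and $-2B \leq y \leq 0$ on $Z(p,q)$. For $y \in [-2B,0]$, one branch of $\Phi_q=0$ is the graph $x=G(y)$ of
\[
G(y)=\frac c2+\sqrt{\frac{c^2}{4}+\frac dc\,y(y-d)}=\frac c2+\sqrt{\frac dc\Big(y-\frac d2\Big)^2+\frac{c^3-d^3}{4c}}.
\]
The first formula shows that $G$ is smooth, with $G \geq c$ and
\[
|G'|=\frac{d\,|2y-d|}{c(2G-c)} \lesssim \frac{B^2}{c^2}.
\]
The second shows that $G$ is convex, because $d \leq c$. The function $r \mapsto ar(r-a)$ is convex and nondecreasing for $r \geq c$. Therefore
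\[
\Psi(y):=\Phi_p(G(y),y)=aG(G-a)+|b|\,y(y-b) \qquad \text{satisfies} \qquad \Psi'' \geq 2B.
\]

Let $z=(x,y) \in Z(p,q)$ and $G=G(y)$. Then
\[
\Phi_q(z)=c(x+G-c)(x-G), \qquad \Phi_p(z)-\Psi(y)=a(x+G-a)(x-G).
\]
Since $a \leq c \leq \min(x,G)$, we have $0 \leq a(x+G-a) \leq c(x+G-c)$ and $x+G-c \geq c$. So \eqref{eq:TwoConics} yields
\[
|x-G(y)| \leq 2\Lambda/c, \qquad |\Psi(y)| \leq 4\Lambda c.
\]
On either side of its minimum in $[-2B,0]$, the function $\Psi$ is monotone and changes by at least $B\ell^2$ over any interval of length $\ell$. Hence $y$ lies in one of two intervals, whose lengths satisfy $\ell^2 \leq 8\Lambda c/B$ and $\ell \leq 2B$. Over such an interval, $z$ is confined to a rectangle with sides parallel to the axes and area
\[
\lesssim \ell\Big(\frac{\ell B^2}{c^2}+\frac{\Lambda}{c}\Big) \lesssim \frac{\Lambda B}{c} \lesssim \Lambda.
\]
Lemma \ref{lem:Rectangle} finishes the proof.
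\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:LW}]
By Lemmas \ref{lem:CS}, \ref{lem:Exceptional} and \ref{lem:Hyperbolic}, the exceptional and hyperbolic pairs contribute $O(\Lambda^{3/4}\|f\|\|g\|\|h\|)$. Let $f_B,g_B,h_B$ be the restrictions of $f,g,h$ to the points whose second coordinate has modulus in $[B/2,2B)$. On $\mathcal E_B$, one of $d$ and $|y|$ lies in this range by \eqref{eq:EllipticSigns}. So Lemmas \ref{lem:CS} and \ref{lem:Elliptic} give
\[
\sum_B I(\mathcal E_B) \lesssim \Lambda^{1/2}\sum_B \|f_B\|\big(\|g_B\|\|h\|+\|g\|\|h_B\|\big) \lesssim \Lambda^{1/2}\|f\|\|g\|\|h\|. \qedhere
\]
\end{proof}

\section{Energy estimates}
\label{section:Energy}

Solutions will be constructed from the Galerkin system
\begin{equation}
\label{eq:Galerkin}
\partial_t u+\partial_{x_1}\Delta u=\tfrac12\partial_{x_1}P_n(u^2), \qquad u=P_nu \text{ real-valued}.
\end{equation}
This is an ordinary differential equation. It conserves the $L^2$ norm, so its solutions are global. We estimate them on time intervals on which
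\begin{equation}
\label{eq:Short}
0<T \leq 1, \qquad T\|u\|_{L^\infty_TA} \leq 1, \qquad T^{1/4}\|u\|_{L^\infty_TH^1} \leq \ep.
\end{equation}

\begin{proposition}
\label{prop:Energy}
Let $s>1$ and $\sigma \geq 1$. There is $\ep=\ep(\sigma)>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $u$ solves \eqref{eq:Galerkin} and satisfies \eqref{eq:Short}, then for every weight $w$ of order $\sigma$
\[
\|u\|_{L^\infty_TH_w} \leq 2\|u(0)\|_{H_w}.
\]
\item[(ii)] If $u,\tilde u \in C([0,T],H^s_{\mathcal R})$ solve the equation in \eqref{eq:ZK} and both satisfy \eqref{eq:Short}, then
\[
\|u-\tilde u\|_{L^\infty_TL^2} \leq 2\|u(0)-\tilde u(0)\|_{L^2}.
\]
\end{enumerate}
\end{proposition}

\begin{remark}
\label{rem:Iteration}
Suppose that, instead of \eqref{eq:Short}, we know that the solutions are bounded by $R'$ in $L^\infty_TH^s$ for some $T>0$. Dividing $[0,T]$ into short intervals, we obtain (i) and (ii) with $2$ replaced by a constant $C(s,\sigma,R',T)$.
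\end{remark}

Both parts rest on one integration by parts in time.

\begin{lemma}
\label{lem:NormalForm}
Let $0<t \leq T \leq 1$, and let $u_j,F_j \in C([0,T],L^2)$ satisfy \eqref{eq:Fourier} for $j=1,2,3$. Then
\[
\sum_{\mathcal T}\Big|\int_0^t \prod_{j=1}^3 \hat u_j(t',k_j)\,dt'\Big| \lesssim T^{1/4}\prod_{j=1}^3\big(\|u_j\|_{L^\infty_TL^2}+T\|F_j\|_{L^\infty_TL^2}\big).
\]
\end{lemma}

\begin{proof}
For the triples with $|\Omega| \leq N/T$, apply Proposition \ref{prop:LW} at each time with $\Lambda=1/T$. This gives the factor $T \cdot T^{-3/4}$. For the other triples, let $\Pi=\prod_j\hat u_j(k_j)$. By \eqref{eq:Fourier},
\[
i\Omega\int_0^t\Pi\,dt'=\Pi(t)-\Pi(0)-i\sum_{j=1}^3\xi_j\int_0^t\hat F_j(k_j)\prod_{l \neq j}\hat u_l(k_l)\,dt'.
\]
Divide by $\Omega$, and note that $1/|\Omega|$ and $|\xi_j/\Omega|$ are at most $N/|\Omega|$. It remains to observe that, for nonnegative $f_j$, Proposition \ref{prop:LW} gives
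\begin{align*}
\sum_{\mathcal T,\ |\Omega|>N/T}\frac{N}{|\Omega|}\prod_{j=1}^3f_j(k_j) &\lesssim \sum_{\nu \geq 0}\frac{T}{2^\nu}\Big(\frac{2^{\nu+1}}{T}\Big)^{3/4}\prod_{j=1}^3\|f_j\|_{\ell^2} \\
&\lesssim T^{1/4}\prod_{j=1}^3\|f_j\|_{\ell^2}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Energy}]
(i). Set $m(k)=\xi w(k)^2$. Since $u$ is real-valued and $u=P_nu$, symmetrization gives
\[
\frac{d}{dt}\|u\|_{H_w}^2=\frac13\operatorname{Im}\sum_{k_1+k_2+k_3=0}\big(m(k_1)+m(k_2)+m(k_3)\big)\hat u(k_1)\hat u(k_2)\hat u(k_3).
\]
The sum is finite, and only triples in $\mathcal T$ contribute. By symmetry it suffices to estimate the terms in which $|k_3|$ is smallest. Then $w(k_3) \leq w(k_1) \sim_\sigma w(k_2)$. The function $m$ is odd and $|\nabla m| \leq (1+2\sigma)w^2$. So the mean value theorem yields
\[
\Big|\sum_{j=1}^3m(k_j)\Big| \leq |m(k_1)-m(k_1+k_3)|+|m(k_3)| \lesssim_\sigma w(k_1)w(k_2)\LR{k_3}.
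\]
Integrate in time and apply Lemma \ref{lem:NormalForm} to $u_1=u_2=w(D)u$ and $u_3=\LR{D}u$. The $F_j$ are obtained by applying the same Fourier multipliers to $\frac12P_n(u^2)$. By \eqref{eq:Product} and \eqref{eq:Short}, $T\|F_j\|_{L^\infty_TL^2} \lesssim_\sigma \|u_j\|_{L^\infty_TL^2}$. Hence
\[
\|u\|_{L^\infty_TH_w}^2 \leq \|u(0)\|_{H_w}^2+C_\sigma T^{1/4}\|u\|_{L^\infty_TH^1}\|u\|_{L^\infty_TH_w}^2.
\]
The claim follows if $C_\sigma\ep \leq 3/4$.

(ii). Let $v=u-\tilde u$ and $U=u+\tilde u$. Then $v$ satisfies \eqref{eq:Fourier} with $F=vU/2$, and
\begin{align*}
\|v(t)\|_{L^2}^2-\|v(0)\|_{L^2}^2&=\operatorname{Im}\sum_{k_1+k_2+k_3=0}\xi_1\int_0^t\hat v(k_1)\hat v(k_2)\hat U(k_3)\,dt' \\
&=-\frac12\operatorname{Im}\sum_{\mathcal T}\xi_3\int_0^t\hat v(k_1)\hat v(k_2)\hat U(k_3)\,dt'.
\end{align*}
The symmetrization is justified, since $\|v\|_{H^1}\|v\|_{L^2}\|U\|_A$ is bounded and so the sums and integrals converge absolutely. Apply Lemma \ref{lem:NormalForm} to $u_1=u_2=v$ and $u_3=\partial_{x_1}U$, with $F_3=\frac12\partial_{x_1}(u^2+\tilde u^2)$. Using $\|vU\|_{L^2} \leq \|U\|_A\|v\|_{L^2}$, \eqref{eq:Product} and \eqref{eq:Short}, we obtain
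\[
\|v\|_{L^\infty_TL^2}^2 \leq \|v(0)\|_{L^2}^2+C\ep\|v\|_{L^\infty_TL^2}^2.
\]
The claim follows if $C\ep \leq 3/4$.
\end{proof}

\section{Local and global well-posedness}
\label{section:Proof}

Let $\|u_0\|_{H^s} \leq R$, and let $u^n$ solve \eqref{eq:Galerkin} with $u^n(0)=P_nu_0$.

\begin{proof}[Proof of Theorem \ref{thm:Local}]
\emph{Step 1: a priori bound.} Choose $T=T(s,R)$ so that \eqref{eq:Short} holds with $\ep=\ep(s)$ whenever $\|u\|_{L^\infty_TH^s} \leq 3R$. If $\|u^n(t)\|_{H^s}$ reached $3R$ for the first time at some $t \leq T$, then Proposition \ref{prop:Energy}(i) with $w=\LR{k}^s$ would bound it by $2R$. So it stays below $3R$, and the same estimate gives $\|u^n\|_{L^\infty_TH^s} \leq 2R$. The remaining steps use only that $u^n$ is bounded in $L^\infty_TH^s$, uniformly in $n$ and $u_0$.

\emph{Step 2: existence.} For $M \geq 1$ let $w_M(k)=\LR{k}^{s+1}/(M+\LR{k})$. This is a weight of order $s+1$. It is at most $\LR{k}^s$, and at least $\frac12\LR{k}^s$ for $|k|>M$. By Remark \ref{rem:Iteration},
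\begin{equation}
\label{eq:Tail}
\|(1-P_M)u^n\|_{L^\infty_TH^s} \leq C\|u_0\|_{H_{w_M}},
\end{equation}
with $C$ independent of $n$, $M$ and $u_0$. The right-hand side tends to $0$ as $M \to \infty$, by dominated convergence. For fixed $M$, the functions $P_Mu^n$ take values in a finite-dimensional space, and by \eqref{eq:Galerkin} they are bounded in $C^1([0,T])$. By the Arzel\`a-Ascoli theorem, a subsequence of $u^n$ converges in $C([0,T],H^s_{\mathcal R})$. As $H^s$ is an algebra, the limit $u$ solves \eqref{eq:ZK}. It inherits the bound of Step 1 and \eqref{eq:Tail}.

\emph{Step 3: uniqueness and continuity.} Uniqueness in $C([0,T],H^s_{\mathcal R})$ follows from Proposition \ref{prop:Energy}(ii) and Remark \ref{rem:Iteration}. Let $\tilde u$ be the solution with data $\tilde u_0$ in the same ball. Using the $L^2$ estimate for the frequencies $|k| \leq M$ and \eqref{eq:Tail} for the others, we find
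\begin{align*}
\|u-\tilde u\|_{L^\infty_TH^s} &\lesssim M^s\|u_0-\tilde u_0\|_{L^2}+\|u_0\|_{H_{w_M}}+\|\tilde u_0\|_{H_{w_M}} \\
&\lesssim M^s\|u_0-\tilde u_0\|_{H^s}+\|u_0\|_{H_{w_M}}.
\end{align*}
Letting first $\tilde u_0 \to u_0$ in $H^s$ and then $M \to \infty$ proves continuity.

\emph{Step 4: smooth data.} If $u_0 \in H^\infty_{\mathcal R}$, then Remark \ref{rem:Iteration} with $w=\LR{k}^\sigma$ bounds $u^n$, and hence $u$, in $L^\infty_TH^\sigma$ for every $\sigma$. Interpolation with $C([0,T],H^s)$ gives $u \in C([0,T],H^\infty_{\mathcal R})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Global}]
Only Step 1 has to be improved. Constants may depend on $s$ and $R$. Writing \eqref{eq:Galerkin} as $\partial_tu=\partial_{x_1}P_n(-\Delta u+u^2/2)$, we see that it conserves both quantities in \eqref{eq:Conserved}. Since $\|u\|_{L^3}^3 \lesssim \|u\|_{L^2}^2\|u\|_{H^1}$, it follows that $\|u^n(t)\|_{H^1} \lesssim 1$ for all $n$ and $t$. By the Cauchy-Schwarz inequality,
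\[
\|u\|_A \lesssim (\log M)^{1/2}\|u\|_{H^1}+M^{1-s}\|u\|_{H^s}, \qquad M \geq 2.
\]
For $j \geq 0$, take $M=2^{1+j/(s-1)}$. Then $\|u^n(t)\|_A \lesssim (1+j)^{1/2}$ as long as $\|u^n(t)\|_{H^s} \leq 3 \cdot 2^jR$. While this bound holds, \eqref{eq:Short} is therefore satisfied on intervals of length $\delta(1+j)^{-1/2}$, for some $\delta=\delta(s,R)>0$. Set $t_0=0$ and $t_{j+1}=t_j+\delta(1+j)^{-1/2}$. The argument of Step 1 shows by induction that $\|u^n(t)\|_{H^s} \leq 2^jR$ on $[0,t_j]$. Since $t_j \geq \delta j^{1/2}$, we obtain $\|u^n(t)\|_{H^s} \leq e^{C(1+t^2)}$ for all $t \geq 0$. Steps 2 to 4 now apply on any interval $[0,T]$.
\end{proof}

\end{document}
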